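# Minimum-fluence control and ionization of a classical particle in the Morse-soft-Coulomb potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Morse-soft-Coulomb (MsC) potential was proposed as a singularity-free substitute for the one-dimensional hydrogen atom. Its approach to the Coulomb dynamics was observed in simulations, and its optimal control was studied through one particular stationary field. We treat both questions analytically. Under a smooth field, MsC trajectories converge to Coulomb trajectories at the sharp rate $\alpha^{3/2}$, where $\alpha$ is the softening parameter. We then minimize the fluence over all square-integrable fields. For transfers between bound energies in a long time $T$, an explicit feedback is optimal up to $O(T^{-2})$, whereas the stationary field used previously is not a minimizer. Our main result is that the least fluence needed for ionization is $\ell^2/T-\kappa(\ell/T)^{5/4}+o(T^{-5/4})$. Here $\ell$ is an explicit integral, and $\kappa$ is a universal constant, common to all MsC potentials and the Coulomb potential, with $2.13<\kappa\le\pi$. For classical hydrogen in any dimension, replacing $\kappa$ by $\pi$ gives a lower bound valid for every $T$.

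## I. INTRODUCTION

Much of our understanding of atoms in time-dependent fields comes from models with a single degree of freedom [1]. A prominent case is the classical one-dimensional hydrogen atom, in which the electron bounces off the nucleus. It accounts for measured microwave ionization thresholds in terms of chaotic transport [2,3]. Its singularity can be regularized in the equations of motion [4,5], but remains an obstacle in optimal control, where the necessary conditions contain the second derivative of the potential.

The soft-Coulomb potential [6] has no singularity, but lets the electron pass through the nucleus. Amici, Guzmán Morán and de Lima [7] restored the bounce by attaching a Morse barrier to one side. They found numerically that the resulting Morse-soft-Coulomb (MsC) potential reproduces the Coulomb stroboscopic maps and ionization probabilities when the softening parameter $\alpha$ is small. The model has since been used to study ionization stabilization [8]. To our knowledge, neither the convergence nor its rate has been established.

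Reference [7] also posed the problem of delivering a prescribed energy with the least fluence. It examined the "intrinsic" field of Krempl *et al.* [9], and noted that this field cannot be optimal once the electron escapes. Like related variational studies [10,11], that analysis rests on stationarity conditions, which do not identify the minimum.

For long control times, averaging offers another route [12]. In the Kepler problem it expresses the least fluence as a squared Riemannian distance divided by the control time [13], and the leading term of our formulas has this known form. Averaging breaks down at the ionization threshold, however, because the period diverges there. For spacecraft under a prescribed constant tangential thrust, approximate treatments of the escape give a relative correction proportional to the fourth root of the thrust [14,15]. We know of no corresponding theorem for the minimum over all controls.

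In this work we prove the convergence observed in Ref. [7] and find its exact order. We then bound the fluence of every admissible field from below and construct fields that match the bound, uniformly down to $\alpha=0$. This determines the long-time cost of a transfer between bound energies and shows that the intrinsic field exceeds it by an explicit factor. Finally, we carry the analysis through the ionization threshold, where a universal term of order $T^{-5/4}$ appears. No numerical simulation is used.

## II. THE FIELD-FREE OSCILLATOR

In atomic units, the energy of the electron is $E=p^2/2+V_\alpha(r)$, with

$$
V_\alpha(r)=\begin{cases}-1/\rho,\qquad \rho=\sqrt{r^2+\alpha^2}, & r>0,\\[2pt] \alpha^{-1}\left(e^{-\sqrt2\,r/\alpha}-2e^{-r/(\sqrt2\,\alpha)}\right), & r\le0.\end{cases}\tag{1}
$$

A square-integrable field $u(t)$ adds $ru(t)$ to the Hamiltonian, so that

$$
\dot r=p,\qquad \dot p=-V_\alpha'(r)-u,\qquad \dot E=-up.\tag{2}
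$$

The value $\alpha=0$ stands for $V_0=-1/r$. A Coulomb trajectory is a continuous $r(t)\ge0$ that vanishes at finitely many instants, obeys Eq. (2) in between, and has continuous $E$. For smooth fields, and for the feedback fields proportional to $p$ used below, the Levi-Civita transformation makes the equations smooth and determines such trajectories uniquely [4,5]. Equations (2) are invariant under the scaling

$$
(r,\alpha,t,p,u)\to(\lambda^2r,\ \lambda^2\alpha,\ \lambda^3t,\ p/\lambda,\ u/\lambda^4).\tag{3}
$$

We label a bound energy by its *level* $v=\sqrt{-2E}$. We assume $\alpha v^2\le b$ for a fixed $b<2$, which excludes only a neighborhood of the bottom of the well. The letter $C$ denotes constants that depend on $b$ alone. Let $J$ be the action, $\tau$ the period and $\omega=2\pi/\tau$. The time average of $p^2$ over an orbit is $m=J\omega$, which equals $v^2$ for $\alpha=0$.

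For small $\alpha v^2$,

$$
J=\frac1v-c_J\,\alpha^{1/2}+O(\alpha^{3/2}v^2),\qquad \tau=\frac{2\pi}{v^3}+c_\tau\,\alpha^{3/2}+O(\alpha^2v),\tag{4}
$$

where, with $\gamma=2\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)$,

$$
c_J=\frac{\sqrt2\,\gamma+2-\pi}{\pi}\approx0.176,\qquad c_\tau=2+\frac{\sqrt2\,\pi}{3\gamma}\approx3.24 .
$$

To derive Eq. (4), scale to $v=1$. On $r>0$ write $dr=[1+\chi(\rho/\alpha)]\,d\rho$, where $\chi(x)=-1$ for $x<1$ and $\chi(x)=x/\sqrt{x^2-1}-1$ for $x>1$. The term 1 gives the Coulomb values of $\pi J=\int p\,dr$ and $\tau/2=\int dr/p$. Since $\chi$ decays as $x^{-2}$, in the other term we may replace $p=(2/\rho-1)^{1/2}$ by $(2/\rho)^{1/2}$ and extend the range to infinity, with errors $O(\alpha^{3/2})$ and $O(\alpha^2)$, respectively. What remains is

$$
\int_0^\infty\chi(x)\,x^\nu dx=\tfrac12B\!\left(\tfrac12,-\tfrac{\nu+1}2\right),
$$

which equals $-\gamma$ for $\nu=-1/2$ and $\pi/(3\gamma)$ for $\nu=1/2$. On $r\le0$, the substitution $e^{-r/(\sqrt2\alpha)}=1+\cos\varphi$ gives the contributions $(\pi-2)\alpha^{1/2}$ to $\pi J$ and $\alpha^{3/2}$ to $\tau/2$, with relative errors $O(\alpha)$. Adding the two sides yields Eq. (4).

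We also need to know that a field cannot hold the electron against the barrier. If $|E|\le M$ and $\int u^2dt\le M$, with $M$ fixed, then as $\alpha\to0$ each visit to $r\le0$ satisfies

$$
\int dt=O(\alpha^{3/2}),\qquad\int p^2dt=O(\alpha^{1/2}).\tag{5}
$$

Indeed, $|p|=O(\alpha^{-1/2})$ everywhere. In the layer $-\alpha/2\le r\le0$ we have $V_\alpha\le-0.8/\alpha$, so $|p|\ge\alpha^{-1/2}$, and the layer is crossed once in each direction. For $r\le-\alpha/2$ the force exceeds $0.8\alpha^{-2}$. A stay of duration $\Delta$ there obeys $0.8\alpha^{-2}\Delta\le O(\alpha^{-1/2})+\sqrt{M\Delta}$, whence $\Delta=O(\alpha^{3/2})$.

Our last tool is the usual corrector of averaging theory, for which we need bounds that survive both $\alpha\to0$ and $E\to0$. Let $y=p/\sqrt m$, and let $w(r,p)$ be the integral of $y^2-1$ along the free orbit from the inner turning point to $(r,p)$. The integral over a period vanishes, so $w$ is single valued. For $\alpha>0$ it is continuously differentiable, because $V_\alpha$ is twice so. Along any driven trajectory,

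$$
\dot w=y^2-1-u\,\partial_pw.\tag{6}
$$

We claim that

$$
C^{-1}v^2\le m\le Cv^2,\qquad\tau\le Cv^{-3},\qquad|w|\le Cv^{-3},\qquad|\partial_pw|\le Cv^{-4}.\tag{7}
$$

For $\alpha=0$, the virial identity and $0\le rv^2\le2$ give

$$
w=\frac{2rp}{v^2},\qquad|w|\le\frac2{v^3},\qquad\partial_pw=\frac8{v^4}-\frac{2r}{v^2},\tag{8}
$$

and the claim follows. For $\alpha>0$, scale to $v=1$. By continuity, only the limit $\alpha\to0$ needs attention, and since $w$ is odd in $p$ we take $p>0$. Let $S(r,E)=\int p\,dr$ and $\Theta(r,E)=\int dr/p$, both measured from the inner turning point. With primes denoting energy derivatives,

$$
w=\frac Sm-\Theta,\qquad\partial_pw=p\left(\frac\Theta m-\frac{Sm'}{m^2}-\partial_E\Theta\right).
$$

We distinguish three regions.

(i) For $r\le0$, the scaling (3) gives motion in the fixed potential $V_1$ at an energy near zero, where the time of flight is a smooth function of the phase-space point. Hence $p=O(\alpha^{-1/2})$, $S=O(\alpha^{1/2})$, $\Theta=O(\alpha^{3/2})$ and $p\,\partial_E\Theta=O(\alpha^2)$. In particular, $\partial_E\Theta=O(\alpha^{5/2})$ at $r=0$.

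(ii) For $0\le r\le1$, the momentum is comparable with $\rho^{-1/2}$. Integration gives $S=O(\rho^{1/2})$, $\Theta=O(\rho^{3/2})$ and $\partial_E\Theta=O(\alpha^{5/2})-\int_0^rp^{-3}dr=O(\rho^{5/2})$.

(iii) For $r\ge1$, the force does not vanish and is smooth down to $\alpha=0$. The time $\tau/2-\Theta$ to the outer turning point is therefore smooth in $(r,p,\alpha)$.

Matching (ii) and (iii) at $r=1$ bounds $\tau$ and $\tau'$. Since $J'=\tau/2\pi$, and Eq. (4) bounds $J$ and $\tau$ above and below, $m$, $1/m$ and $m'$ are bounded. The products $pS$, $p\Theta$ and $p\,\partial_E\Theta$ are bounded in all three regions, which proves Eq. (7).

## III. THE DRIVEN SYSTEM

Let $u$ be twice continuously differentiable on $[0,T]$, as is the harmonic field of Ref. [7]. Consider a Coulomb trajectory that is not at a collision at $t=0$ or $t=T$. We show that *any MsC trajectory that starts within $O(\alpha^{3/2})$ of it also ends within $O(\alpha^{3/2})$ of it, and that this exponent cannot be improved.* The constants in this section depend on the field, on $T$ and on the trajectory.

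Away from collisions the two forces differ by $O(\alpha^2)$, and Gronwall's inequality propagates the error. Around a collision, choose $d>0$ so small that the Coulomb trajectory crosses $r\le d$ with large $|p|$, once inward and once outward. On each leg, take $r$ as the independent variable, and $t$ and $H=E+ru(t)$ as unknowns:

$$
\frac{dt}{dr}=\pm\big\{2[H-ru(t)-V_\alpha(r)]\big\}^{-1/2},\qquad\frac{dH}{dr}=r\,\dot u(t)\,\frac{dt}{dr}.\tag{9}
$$

For $(t,H)$ near their Coulomb values, the square bracket is comparable with $1/\rho$. The right-hand sides are thus Lipschitz in $(t,H)$, uniformly in $\alpha$. They differ from their values at $\alpha=0$ by at most a constant times $\min(\alpha^{1/2},\alpha^2r^{-3/2})$, whose integral over $r$ is $O(\alpha^{3/2})$. By Gronwall's inequality, the error after each leg is $O(\alpha^{3/2})$.

Between the legs, the MsC electron visits $r\le0$. By Eq. (5) this takes a time $O(\alpha^{3/2})$, during which $E$ changes by only $O(\alpha)$, so the hypothesis of Eq. (5) stays valid. The change in $H$ is $\int r\dot u\,dt=O(\alpha^{5/2})$. There are finitely many collisions, so the estimate follows.

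For sharpness, set $u=0$, release both particles from their outer turning points with equal energy, and let $T$ be the Coulomb period. By Eq. (4) the MsC particle lags by $c_\tau\alpha^{3/2}$ to leading order, and the final momenta differ by an amount of exactly this order.

Now distribute the initial conditions uniformly in the angle variable $\theta$, measured from the outer turning point. Let $E^{(\alpha)}(\theta)$ be the final energy, and $P_\alpha$ the fraction of angles with $E^{(\alpha)}\ge0$. For $\theta\ne\pi$ the two initial states differ by $O(\alpha^{3/2})$, by Eq. (4) and the estimate with $u=0$. Hence $E^{(\alpha)}(\theta)\to E^{(0)}(\theta)$. This also holds when $T$ is a collision time, since Eq. (9) then gives convergence of $H(T)$ and $r(T)$. By dominated convergence, *$P_\alpha\to P_0$ whenever the zeros of $E^{(0)}$ have measure zero.*

For a smooth pulse that vanishes outside $[0,T]$ we also obtain a rate. We can then start the comparison at the last outer turning point before the pulse and end it at any later noncollision time after the pulse. The constants are locally uniform in $\theta$, so compactness gives $\sup_\theta|E^{(\alpha)}-E^{(0)}|=O(\alpha^{3/2})$. If the zeros of $E^{(0)}$ are simple, it follows that $P_\alpha-P_0=O(\alpha^{3/2})$.

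## IV. OPTIMAL ENERGY TRANSFER

Let the electron start at a given point of level $v_i$. We denote by $\Phi(T)$ the infimum of the fluence $\int_0^Tu^2dt$ over all fields and trajectories that have level $v_f<v_i$ at time $T$. The natural measure of the transfer is

$$
\ell(v)=\int_{-v^2/2}^0\frac{dE}{\sqrt{J\omega}}=v\left[1+\frac{c_J}4\sqrt\alpha\,v+O(\alpha v^2)\right],\tag{10}
$$

where the expansion follows from Eq. (4). By Eq. (7), $\ell$ is always comparable with $v$.

Since $\dot\ell=uy$, Eq. (6) gives, for any constant $F>0$ and any field,

$$
u^2+F^2=(u+Fy)^2-2F\dot\ell-F^2\dot w-F^2u\,\partial_pw.\tag{11}
$$

The square singles out the feedback $u=-Fy$, which belongs to the familiar class of fields proportional to the momentum [9,16]. We draw two consequences for a passage from level $v_+$ to level $v_-<v_+$, writing $L=\ell(v_+)-\ell(v_-)$.

**(A)** *Every such passage, whatever its duration, satisfies*

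$$
\int(u^2+F^2)\,dt\ge2FL-CF^2v_-^{-3}.
$$

**(B)** *If $CF\le v_-^4$, the feedback $u=-Fy$ performs the passage from any initial phase, with fluence exactly $FL$, in a time that differs from $L/F$ by at most $Cv_-^{-3}$.*

To prove them, divide the range into bands bounded by $v_j=\min(2^jv_-,v_+)$, $j\ge0$. Let $L_j\le Cv_j$ be the variation of $\ell$ across the band $[v_j,v_{j+1}]$, and put $\epsilon_j=CF/(2v_j^4)$, with $C$ as in Eq. (7).

For (A), consider the interval that ends when the trajectory first reaches $v_j$ and begins at its last preceding visit to $v_{j+1}$. These intervals do not overlap, and on each the trajectory stays in the corresponding band. There $|F^2u\,\partial_pw|\le\epsilon_j(u^2+F^2)$, so Eq. (11) gives

$$
(1+\epsilon_j)\int(u^2+F^2)\,dt\ge2FL_j-2CF^2v_j^{-3}.
$$

As $(1+\epsilon_j)^{-1}\ge1-\epsilon_j$, the integral is at least $2FL_j-O(F^2v_j^{-3})$. The errors form a geometric series, and (A) follows.

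For (B), the feedback gives $\dot\ell=-Fy^2$. The energy therefore increases, and the fluence is $F^2\int y^2dt=FL$. Equation (6) becomes $1=y^2-\dot w+Fy\,\partial_pw$, where $|Fy\,\partial_pw|\le\epsilon_j(1+y^2)$ and $\epsilon_j\le1/2$. Integrating shows that each band is crossed in a finite time $t_j$, with

$$
|t_j-L_j/F|\le2Cv_j^{-3}+\epsilon_j(t_j+L_j/F).
$$

Hence $t_j-L_j/F=O(v_j^{-3})$, and summation gives (B).

Now take $L=\ell(v_i)-\ell(v_f)$. Statement (A) with $F=L/T$ bounds $\Phi$ from below. Statement (B) with $F=L/(T-Cv_f^{-3})$, the field being switched off on arrival, bounds it from above. For $T\ge Cv_i/v_f^4$ we obtain

$$
\left|\Phi(T)-\frac{L^2}T\right|\le\frac{CL^2}{v_f^3\,T^2},\tag{12}
$$

uniformly in $\alpha\ge0$ and in the initial phase.

We can now test the intrinsic field of Refs. [7,9], $u=-2p/(t+\tilde t)$ with $\tilde t>0$. Fix the initial and final energies $E_i<E_f<0$, suppose that this field connects them in time $T$, and let $T\to\infty$. For this field,

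$$
u^2dt=\frac{2\,dE}{t+\tilde t},\qquad\frac{d\ln J}{dt}=\frac{2y^2}{t+\tilde t}=\frac{2(1+\dot w+u\,\partial_pw)}{t+\tilde t}.
$$

Integrate the second equation from a time $t_1$. The $\dot w$ term is $O(1/(t_1+\tilde t))$ by partial integration. The last term obeys the same bound, by the Cauchy–Schwarz inequality and the first equation. Thus

$$
\ln\frac{J(t)}{J(t_1)}=2\ln\frac{t+\tilde t}{t_1+\tilde t}+O\!\left(\frac1{t_1+\tilde t}\right).
$$

Choosing $t_1=\max(0,1-\tilde t)$ shows that $\tilde t$ grows at least linearly with $T$. We may then take $t_1=0$, which gives $t+\tilde t=\tilde t\sqrt{J/J_i}\,[1+O(1/T)]$. Evaluating $T$ and the fluence $\Phi_{\rm intr}$ from this relation, and using $dJ=dE/\omega$, we find

$$
\lim_{T\to\infty}\frac{\Phi_{\rm intr}}{\Phi}=R=\frac{\displaystyle\int_{E_i}^{E_f}\frac{dE}{\sqrt J}\ \int_{E_i}^{E_f}\frac{dE}{\omega\sqrt J}}{\left(\displaystyle\int_{E_i}^{E_f}\frac{dE}{\sqrt{J\omega}}\right)^2}.\tag{13}
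$$

By the Cauchy–Schwarz inequality, $R\ge1$, with equality only if $\omega$ is constant on $[E_i,E_f]$. The MsC period is analytic in $E$, being the sum of transit times through two analytic pieces of the potential, and it diverges at $E=0$. It is therefore constant on no interval, and $R>1$. *For every $\alpha\ge0$, the intrinsic field fails to be a minimizer once $T$ is large.*

In the Coulomb case, with $x=\sqrt{v_f/v_i}$,

$$
R=\frac{4(1-x^5)}{5x(1-x)(1+x)^2}.
$$

For the energies $E_i=-0.5$ and $E_f=-0.02$ used in Ref. [7], this gives $R\approx1.52$. The ratio diverges as the target approaches the threshold.

## V. OPTIMAL IONIZATION

The error in Eq. (12) blows up as $v_f\to0$, so ionization needs a separate analysis. Let $\Phi_{\rm ion}(T)$ be the infimum of the fluence subject to $E(T)\ge0$, and write $\ell_i=\ell(v_i)$. Our main result is that *there is a single constant $\kappa$ such that, for fixed $v_i$ and $T\to\infty$,*

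$$
\boxed{\ \Phi_{\rm ion}(T)=\frac{\ell_i^2}T-\kappa\left(\frac{\ell_i}T\right)^{5/4}+o(T^{-5/4}),\qquad2\sqrt2-\frac{2\sqrt3}5\le\kappa\le\pi,\ }\tag{14}
$$

*uniformly in the initial phase and in $0\le\alpha\le b/v_i^2$.*

The constant comes from an auxiliary problem with free duration. Let $g_\alpha(v)$ be the infimum of the *cost* $\int(u^2+1)\,dt$ over all trajectories that start anywhere on level $v$ and reach $E=0$. We first show that $2v-g_0(v)$ has a limit $\kappa$ obeying the stated bounds. We then show that $g_\alpha\to g_0$, and finally combine these facts with (A) and (B).

**An explicit ionizing trajectory.** Let $\alpha=0$. Starting from a collision with $E=-1$, apply $u=-1/\sqrt{2r}$. Then $E=-1+\sqrt{2r}$, which vanishes at $r=1/2$. Along the way $p^2=(2/r)(1+rE)$ and $rE\ge-2/27$, so the cost of this leg is at most

$$
\sqrt{\frac{27}{25}}\int_0^{1/2}\left(\frac1{2r}+1\right)\sqrt{\frac r2}\,dr=\frac{2\sqrt3}5 .
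$$

Before that collision, use the feedback $u=-y$, traced backward in time. Put $q=8r/v^5-r^2/v^3\ge0$. Since $\partial_vq\le0$ and $\dot v=-y^2$, Eq. (8) gives

$$
y\,\partial_pw=p\,\partial_rq=\dot q-\dot v\,\partial_vq\le\dot q .
$$

Equation (6) then implies $1\le-\dot v-\dot w+\dot q$. Both $w$ and $q$ vanish at the collision. The backward trajectory therefore reaches any level $v>\sqrt2$ within a time $v-\sqrt2+2v^{-3}$, and its fluence is $v-\sqrt2$. Hence

$$
g_0(v)\le2v-2\sqrt2+\frac{2\sqrt3}5+2v^{-3}.\tag{15}
$$

**A lower bound for hydrogen.** This step works in any dimension, so we use vectors. Let $\mathbf y=\mathbf p/v$ and $w=2\,\mathbf r\cdot\mathbf p/v^2$. Then $\dot v=\mathbf u\cdot\mathbf y$ and $\dot w=y^2-1-\mathbf u\cdot\nabla_{\mathbf p}w$. Define

$$
W=2\int_0^v\eta\,dv'+\eta\,w,\qquad\eta(v)=\frac{v^4}{v^4+4}.
$$

With $s=y^2/(1+y^2)$ we have $rv^2=2(1-s)$ and $rp^2=2s$, so that

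$$
\nabla_{\mathbf p}w=\frac4{v^4}\big[(1-s)\hat{\mathbf r}+2s(\hat{\mathbf r}\cdot\hat{\mathbf y})\hat{\mathbf y}\big],\qquad w\,\mathbf y=\frac{4s}{v^3}(\hat{\mathbf r}\cdot\hat{\mathbf y})\hat{\mathbf y}.
$$

Using $4\eta/v^4=1-\eta$ and $d\eta/dv=v^3(1-\eta)^2$, we obtain

$$
\eta\,\nabla_{\mathbf p}w-\frac{d\eta}{dv}\,w\,\mathbf y=2(1-\eta)\boldsymbol\beta,\qquad2\boldsymbol\beta=(1-s)\hat{\mathbf r}+(4\eta-2)s(\hat{\mathbf r}\cdot\hat{\mathbf y})\hat{\mathbf y}.
$$

Clearly $|\boldsymbol\beta|\le1$. It follows that, for every field,

$$
u^2+1+\dot W=\eta\,|\mathbf u+\mathbf y|^2+(1-\eta)\left(|\mathbf u-\boldsymbol\beta|^2+1-\beta^2\right)\ge0 .
$$

Because $|w|\le2/v^3$, $W$ tends to zero as $v\to0$. The cost of ionization is thus at least the initial value of $W$. Moreover,

$$
2v-W\le\int_0^v\frac{8\,dv'}{v'^4+4}+\frac{2v}{v^4+4}\le\pi,
$$

since the middle expression has derivative $(2v^4+40)/(v^4+4)^2>0$ and tends to $\pi$. Therefore

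$$
g_0(v)\ge2v-\pi.\tag{16}
$$

By Eq. (3), any ionizing trajectory satisfies $\int(u^2+F^2)\,dt\ge2Fv_i-\pi F^{5/4}$. Taking $F=v_i/T$ shows that *any field that ionizes classical hydrogen within a time $T$, in any dimension and with any polarization, obeys*

$$
\int_0^T|\mathbf u|^2dt\ \ge\ \frac{v_i^2}T-\pi\left(\frac{v_i}T\right)^{5/4}.\tag{17}
$$

**The constant $\kappa$.** Return to one dimension, with $\alpha=0$ and $F=1$, and let $v_+>v_-$ be large. Splitting a trajectory at level $v_-$ and using (A) gives

$$
g_0(v_+)\ge2(v_+-v_-)+g_0(v_-)-Cv_-^{-3}.
$$

Conversely, we can reach level $v_-$ by (B), wait with the field off until the phase matches that of a nearly optimal trajectory for $g_0(v_-)$, and then follow it. The wait costs at most one period, $2\pi v_-^{-3}$. This gives the reverse inequality with $+Cv_-^{-3}$. By the Cauchy criterion, there is a number $\kappa$ with

$$
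2v-g_0(v)=\kappa+O(v^{-3}).\tag{18}
$$

Equations (15) and (16) give the bounds on $\kappa$ in Eq. (14).

**Independence of the softening.** We next prove that, for each fixed $v>\sqrt2$,

$$
g_\alpha(v)\to g_0(v)\qquad(\alpha\to0).\tag{19}
$$

The estimate of Sec. III does not apply, because the fields need not be smooth. Instead, we convert a trajectory of cost at most $M$ in either potential into a trajectory of the other, raising its cost by at most $o(1)$. By discarding its ends, we may assume $-v^2/2\le E\le0$ throughout. Put $\delta=\sqrt\alpha$. The *core* is $r\le\delta$ for the Coulomb potential and $r\le\sqrt{\delta^2-\alpha^2}$ for the MsC potential.

Outside the core, identify the Coulomb coordinate with $\rho=\sqrt{r^2+\alpha^2}$, keep the same $p$, and set

$$
dt_\alpha=(\rho/r)\,dt_0,\qquad u_\alpha=(r/\rho)\,u_0 .
$$

Substitution in Eq. (2) shows that this maps solutions exactly onto solutions with the same energy. It changes the cost by a factor $1+O(\alpha)$.

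Inside the core, $p$ cannot vanish at $r>0$, where $|p|=\sqrt{2/\rho}\,[1+O(\delta)]$. Together with Eq. (5), this shows that in either potential a complete visit lasts $O(\delta^{3/2})$ and has

$$
I_-\le\int p^2dt\le I_+,\qquad I_\pm=4\sqrt{2\delta}\,[1+o(1)].
$$

The upper bounds also hold for a visit cut short by an end of the trajectory. If a visit changes the energy by $\Delta E$, the Cauchy–Schwarz inequality shows that its fluence is at least $(\Delta E)^2/I_+$.

Replace each visit by a complete visit in the other potential, with the same entry energy. Apply $u=-kp$ with $k=\Delta E/I_-$, and switch the field off when the energy has changed by $\Delta E$. This happens before the exit, because $\dot E=kp^2$ and a complete visit has $\int p^2dt\ge I_-$. The energy varies monotonically, and the new fluence is

$$
k\,\Delta E=(\Delta E)^2/I_- ,
$$

which is at most $1+o(1)$ times the old one. In particular it is at most $2M$, so the bound on the duration applies to the new visit too. The exit state matches the next outer piece exactly.

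Between two visits the electron must turn around at $\rho\ge2/v^2$, which takes a time bounded below. The number of visits is thus bounded independently of $\alpha$, and the added time is $O(\delta^{3/2})$. Converting Coulomb trajectories gives $\limsup g_\alpha\le g_0$. Nearly optimal MsC trajectories then have bounded cost, and converting them gives $\liminf g_\alpha\ge g_0$. This proves Eq. (19).

**Completion of the proof.** Put $F=\ell_i/T$, fix a large number $n$, and let $v_*=nF^{1/4}$ and $L=\ell_i-\ell(v_*)$. By Eq. (3), the infimum of $\int(u^2+F^2)\,dt$ from level $v_*$ to the threshold is $F^{5/4}g_{\alpha\sqrt F}(n)$. The scaled softening $\alpha\sqrt F$ tends to zero as $T\to\infty$, and Eq. (10) gives $\ell(v_*)=v_*[1+o(1)]$. Equations (18) and (19) therefore yield

$$
G\equiv2FL-F^2T+F^{5/4}g_{\alpha\sqrt F}(n)=\frac{\ell_i^2}T-F^{5/4}\left[\kappa+O(n^{-3})+o(1)\right].\tag{20}
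$$

Splitting any ionizing trajectory at level $v_*$ and using (A), we get

$$
\Phi_{\rm ion}\ge G-Cn^{-3}F^{5/4}.
$$

For the upper bound, choose a final stage from level $v_*$ to the threshold whose fluence $\Phi_*$ and duration $t_*$ satisfy

$$
\Phi_*+F^2t_*\le F^{5/4}\left[g_{\alpha\sqrt F}(n)+n^{-3}\right].
$$

For fixed $n$, $t_*=O(F^{-3/4})$. Let $T'=T-t_*-2Cv_*^{-3}$ and apply the feedback with amplitude $L/T'$. This amplitude is $F[1+o(1)]$, so (B) applies when $n$ is large. After reaching level $v_*$, wait at most one period for the required phase, and then run the final stage. The electron is ionized by time $T$, with fluence $L^2/T'+\Phi_*$. Now

$$
\frac{L^2}{T'}=2FL-F^2T'+\frac{(L-FT')^2}{T'},
$$

and $L-FT'=O(F^{1/4})$ for fixed $n$, so the last term is $O(F^{3/2})$. Hence

$$
\Phi_{\rm ion}\le G+Cn^{-3}F^{5/4}+O(F^{3/2}).
$$

Letting first $T\to\infty$ and then $n\to\infty$ in the two bounds proves Eq. (14). Every estimate is uniform in the initial phase and in $\alpha\le b/v_i^2$.

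## VI. CONCLUSIONS

We have proved that the driven MsC dynamics converges to the Coulomb dynamics on fixed time intervals, and have determined the long-time minimum fluence for excitation and for ionization. A feedback proportional to the momentum, normalized to a constant mean square amplitude, attains the leading term. The intrinsic field exceeds it by the factor in Eq. (13). At the threshold, the last revolutions save a fluence $\kappa(\ell_i/T)^{5/4}$. The coefficient does not depend on the softening, because these revolutions are much larger than the core.

The accuracy of the MsC model depends on its use. Under a prescribed smooth field, its error is of order $\alpha^{3/2}$. In optimal control it is much larger: by Eqs. (10) and (14), the leading ionization fluence exceeds that of hydrogen by the relative amount $(c_J/2)\sqrt\alpha\,v_i+O(\alpha v_i^2)$, with $c_J/2\approx0.088$. The reason is that an efficient field peaks during the collisions, where the two potentials differ most.

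Our comparison with the intrinsic field concerns long times and does not decide whether the particular short pulse shown in Ref. [7] is optimal. We have not treated prescribed final energies above the threshold. The exact value of $\kappa$, characterized by Eq. (18), also remains to be found.
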